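\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\Sph{{{\mathbb S}^{d-1}}}
\def\HHH{\mathscr{H}}
\def\NNN{\mathscr{N}}
\def\MM{\mathscr{M}}
\def\eps{{\varepsilon}}

\begin{document}

\title[The Jackson estimate for shifts of the Newtonian kernel]
{A Short Proof of the Jackson Estimate for Approximation of Harmonic Functions
from Shifts of the Newtonian Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ivanov and Petrushev proved that the functions in the harmonic Besov space $B^{s\tau}_\tau$
on the unit ball of $\RR^d$, $1/\tau=s/(d-1)+1/p$, are approximated in the harmonic Hardy space $\HHH^p$
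at the rate $n^{-s/(d-1)}$ by potentials of $n$ point masses located outside the ball.
We give a short, self-contained proof of this theorem for all $d\ge 2$, $s>0$, and $0<p<\infty$.
The approximant is obtained from an explicit integral formula by replacing its kernel,
on each cell of a Whitney partition, with a Taylor polynomial whose degree depends on the mass of the cell.
No frames, maximal inequalities, or inversions of operators are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

The potential of a point mass in $\RR^d$ is a multiple of a shift of the Newtonian kernel
\[
\Phi(x):=|x|^{2-d}\quad\hbox{if}\;\; d>2,
\qquad
\Phi(x):=\ln\frac{1}{|x|}\quad\hbox{if}\;\; d=2.
\]
This article is concerned with how well a harmonic function on the open unit ball $B^d$
can be approximated by the potential of $n$ masses.
Let $\NNN_n$ consist of the functions
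\begin{equation}\label{lin-comb}
G(x)=\kappa_0+\sum_{\nu=1}^n \kappa_\nu\Phi(x-w_\nu),\qquad \kappa_\nu\in\CC,\quad |w_\nu|>1,
\end{equation}
where both the coefficients and the poles are free.
For a quasi-normed space $X$ of harmonic functions on $B^d$ put
\[
E_n(U)_X:=\inf_{G\in\NNN_n}\|U-G\|_X.
\]

The main theorem of K.~Ivanov and P.~Petrushev \cite[Theorem 7.1]{IP} states that
if $s>0$, $0<p<\infty$, and $1/\tau=s/(d-1)+1/p$, then every function $U$ in the harmonic Besov space
$B^{s\tau}_\tau(\HHH)$ lies in the harmonic Hardy space $\HHH^p$ and
\begin{equation}\label{Jackson-0}
E_n(U)_{\HHH^p}\le cn^{-s/(d-1)}\|U\|_{B^{s\tau}_\tau(\HHH)},\quad n\ge 1.
\end{equation}
This is a multivariate counterpart of A.~Pekarskii's direct theorem on rational approximation in the disc \cite{Pek}.

The proof in \cite{IP} transfers the problem to spaces of distributions on the sphere.
There, each element of a needlet frame is approximated in four steps by a combination of a bounded number of shifts of $\Phi$.
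Estimates for almost diagonal operators and a perturbation argument show that the new system is again a frame,
and the $n$ largest terms of the frame expansion give \eqref{Jackson-0}.
The later article \cite{IP-BMO} on approximation in BMO follows the same plan.
We are not aware of any other proof of \eqref{Jackson-0}.

Our purpose is to derive \eqref{Jackson-0}, in its full range, directly from the definitions of the spaces
(Theorem~\ref{thm:Jackson}). There are three steps.

(1)
We write $U(x)=\int K_N(x,y)\,d\lambda(y)$, where $K_N$ is a radial derivative of high order of the Poisson kernel
and $\lambda$ is an explicit measure on $B^d$.
The suitably normalized masses $a_j$ of $\lambda$ on the cells $Q_j$ of a Whitney partition form an $\ell^\tau$ sequence.

(2)
On $Q_j$ we replace $K_N(x,\cdot)$ by its Taylor polynomial of degree less than $m_j$.
The result is a multipole, which costs $O(m_j^d)$ shifts of $\Phi$, and the error is a localized function of size $2^{-m_j}a_j$.

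(3)
We take the least $m_j\ge 0$ for which this size is at most a threshold $\eps$.
The cost of a cell is then a power of the logarithm of $a_j/\eps$, so the total cost is $O(\sum_j(a_j/\eps)^\tau)$.
The errors are added up by a pointwise inequality.

The simplification comes from letting $m_j$ vary.
With a bounded number of poles per cell, a single discretization leaves a fixed relative error,
which then has to be removed by inverting an operator on the Besov space.
Here one discretization suffices, and its error is estimated only in $\HHH^p$.

Each ingredient has a history.
Cutting a reproducing formula along a Whitney partition is the first step in the atomic decomposition of
R.~Coifman and R.~Rochberg \cite{CR}; see \cite{GKU, Dogan} for reproducing formulas, kernel estimates,
and atomic decompositions in harmonic Besov spaces.
Area integral representations were applied to rational approximation by E.~Dyn'kin \cite{Dyn}.
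Truncated expansions of the potential of a cell are the basis of the multipole method of L.~Greengard and V.~Rokhlin \cite{GR}.
The idea of dividing a budget of centers unevenly among the terms of an expansion is taken from
R.~DeVore and A.~Ron \cite{DR} and T.~Hangelbroek and A.~Ron \cite{HR}, who apply it to wavelet expansions on $\RR^d$;
in method, these are the closest earlier works.
Lemma~\ref{lem:sum} is a version of an estimate familiar in $n$-term wavelet approximation (cf.\ \cite{DR}),
and we prove it by L.~Hedberg's splitting argument \cite{Hed}.
No result of these papers or of \cite{IP} is used below.
We assume only textbook facts about harmonic functions and the Vitali covering lemma.

\smallskip

\noindent
{\em Organization.}
Section~\ref{s2} contains the definitions and two classical lemmas.
The kernel $K_N$ and the integral representation are treated in Section~\ref{s3},
and \eqref{Jackson-0} is proved in Section~\ref{s4}.
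Section~\ref{s5}, which is not needed for \eqref{Jackson-0}, shows that the same construction works in Triebel-Lizorkin norms.
The two classical lemmas are proved in Section~\ref{s6}.

\smallskip

\noindent
{\em Notation.}
The dimension $d\ge 2$ is fixed.
The letter $c$ stands for positive constants that may change from line to line
and depend only on $d$ and on those of the parameters $s,p,q,\tau,N$ that are present.
The constant $c_1$ keeps its value.

\section{Background and auxiliary facts}\label{s2}

\subsection{Zonal harmonics}

We write $\BB(z,R)$ for the open ball with center $z$ and radius $R$,
$\sigma$ for the surface measure on the unit sphere $\Sph$, and $\omega_d:=\sigma(\Sph)$.
The following facts can be found in \cite[Chapter 5]{ABR}, where the measure is normalized.

A harmonic function $U$ on $B^d$ has a locally uniformly convergent expansion $U=\sum_{k\ge 0}U_k$
in homogeneous harmonic polynomials; $U_k$ is the part of degree $k$ of its Taylor series at $0$.
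The zonal harmonic $Z_k(x,y)$ is symmetric in $x,y\in\RR^d$,
is a homogeneous harmonic polynomial of degree $k$ in each variable, and satisfies
\begin{equation}\label{zonal}
|Z_k(x,y)|\le c(k+1)^{d-2}|x|^k|y|^k,
\qquad
\int_\Sph Z_k(x,\eta)U(r\eta)\,d\sigma(\eta)=r^kU_k(x)
\end{equation}
for $0<r<1$. The Poisson kernel, extended by homogeneity, is
\begin{equation}\label{Poisson}
P(x,y):=\sum_{k=0}^\infty Z_k(x,y)
=\frac{1}{\omega_d}\,\frac{1-|x|^2|y|^2}{(1-2x\cdot y+|x|^2|y|^2)^{d/2}},\quad |x||y|<1.
\end{equation}
Since $P(\cdot,y)$ has integral $1$ over $\Sph$,
\begin{equation}\label{Poisson-int}
\int_\Sph\frac{d\sigma(\xi)}{|\xi-y|^d}=\frac{\omega_d}{1-|y|^2}\le\frac{\omega_d}{1-|y|},\quad y\in B^d.
\end{equation}

\subsection{Spaces of harmonic functions on the ball}

We use the same quasi-norms as \cite[Section 3]{IP}.
For $\beta\in\RR$ and $U$ harmonic on $B^d$, the function $J^\beta U:=\sum_{k\ge0}(k+1)^{-\beta}U_k$ is again harmonic on $B^d$.

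\begin{defn}\label{def:spaces}
Let $s\in\RR$ and $0<p,q<\infty$.
The spaces $\HHH^p$, $B^{sq}_p(\HHH)$, and $F^{sq}_p(\HHH)$ consist of the harmonic functions on $B^d$
for which the respective quantity below is finite:
\begin{align*}
\|U\|_{\HHH^p}&:=\Big\|\sup_{0\le r<1}|U(r\cdot)|\Big\|_{L^p(\Sph)},\\
\|U\|_{B^{sq}_p(\HHH)}&:=\Big(\int_0^1(1-r)^{q-1}\|J^{-s-1}U(r\cdot)\|_{L^p(\Sph)}^q\,dr\Big)^{1/q},\\
\|U\|_{F^{sq}_p(\HHH)}&:=\Big\|\Big(\int_0^1(1-r)^{q-1}|J^{-s-1}U(r\cdot)|^q\,dr\Big)^{1/q}\Big\|_{L^p(\Sph)}.
\end{align*}
\end{defn}

\subsection{Interior estimates and a Whitney partition}

The next two lemmas are well known. Their short proofs are recalled in Section~\ref{s6}.

\begin{lem}\label{lem:local}
Let $h$ be harmonic in a neighborhood of the closure of $D=\BB(z,R)$, and let $y\in\BB(z,R/4)$.

$(a)$ If $m\ge 0$ and $T$ is the Taylor polynomial of $h$ at $z$ of degree $m-1$ $($with $T=0$ for $m=0)$, then
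$|h(y)-T(y)|\le c2^{-m}\sup_D|h|$.

$(b)$ If $0<\tau<\infty$, then $|h(y)|^\tau\le cR^{-d}\int_D|h(x)|^\tau\,dx$.
\end{lem}

\begin{lem}\label{lem:Whitney}
There exist points $y_j\in B^d\setminus\{0\}$ and a partition of $B^d\setminus\{0\}$ into Borel sets $Q_j$, $j\in\NN$,
such that, with
\[
\delta_j:=1-|y_j|\quad\hbox{and}\quad D_j:=\BB(y_j,\delta_j/2),
\]
we have $Q_j\subset\BB(y_j,\delta_j/8)$, and no point belongs to more than $c$ of the balls $D_j$.
\end{lem}

We fix these points and sets.
The bounded overlap gives $\sum_j\delta_j^d<\infty$.
Since $|\xi-y_j|\ge\delta_j$ for $\xi\in\Sph$, the triangle inequality gives
\begin{equation}\label{compare}
\frac12\le\frac{1-|y|}{\delta_j}\le\frac32,
\qquad
\frac12\le\frac{|\xi-y|}{|\xi-y_j|}\le\frac32,
\qquad y\in D_j,\;\xi\in\Sph.
\end{equation}

\section{Integral representation in terms of multipoles}\label{s3}

\subsection{Multipoles}

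For $|w|>1$ and $L\in\NN$ let $\MM_L(w)$ be the linear span of the constant $1$ and the functions
$x\mapsto(\partial^\gamma\Phi)(x-w)$, $|\gamma|\le L$.

\begin{lem}\label{lem:differences}
Every $g\in\MM_L(w)$ is a limit in $C^1(\overline{B^d})$ of functions from $\NNN_{(L+1)^d}$.
\end{lem}

\begin{proof}
Replace each derivative $\partial^\gamma$ by the corresponding forward difference quotient with step $t$.
The resulting poles belong to the grid $w-t\{0,1,\dots,L\}^d$, which lies outside $\overline{B^d}$ for small $t$.
Since $\Phi(\cdot-w)$ is smooth near $\overline{B^d}$, the quotients converge in $C^1(\overline{B^d})$ as $t\to0$.
\end{proof}

\subsection{Radial derivatives of the Poisson kernel}

For $N\in\NN$ and $|x||y|<1$ set
\begin{equation}\label{def-K}
K_N(x,y):=\sum_{k=0}^\infty(k+1)^NZ_k(x,y).
\end{equation}
This kernel is harmonic in each variable, and by homogeneity
\begin{equation}\label{K-radial}
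K_N=(1+x\cdot\nabla_x)^NP=(1+y\cdot\nabla_y)^NP.
\end{equation}

\begin{lem}\label{lem:kernel}
$(a)$ If $0<|y|<1$, then $\partial_y^\gamma K_N(\cdot,y)\in\MM_{|\gamma|+N+1}(y/|y|^2)$ for every multi-index $\gamma$.

$(b)$ With $M:=N+d-1$ we have
\[
|K_N(r\xi,y)|\le c\,(1-r+|\xi-y|)^{-M},\quad \xi\in\Sph,\;0\le r<1,\;y\in B^d.
\]
\end{lem}

\begin{proof}
Let $|x|<1$, $0<|y|\le1$, and $w:=y/|y|^2$.
Then $1-2x\cdot y+|x|^2|y|^2=|y|^2|x-w|^2$, and \eqref{Poisson} becomes
\begin{equation}\label{P-Newton}
\omega_dP(x,y)=|w|^{d-2}\,\frac{|w|^2-|x|^2}{|x-w|^d}
=-|w|^{d-2}\Big(\frac{1}{|x-w|^{d-2}}+2w\cdot\frac{x-w}{|x-w|^d}\Big).
\end{equation}

(a) The function $|z|^{2-d}$ equals $\Phi(z)$ if $d>2$ and $1$ if $d=2$,
and $z/|z|^d$ is a constant multiple of $\nabla\Phi(z)$.
Thus \eqref{P-Newton} expresses $P(x,y)$ as a combination of $1$ and of derivatives of $\Phi$ of order at most $1$ at $x-w$,
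with coefficients that are smooth in $y$ and independent of $x$.
By the chain rule, a differentiation in $y$ preserves this form and raises the order by at most one.
Now use the second expression in \eqref{K-radial}.

(b) Take $y=w=\xi\in\Sph$ in \eqref{P-Newton}.
The two terms on the right are homogeneous functions of $x-\xi$ of degrees $2-d$ and $1-d$.
As $|x-\xi|\le2$, their derivatives in $x$ of order at most $N$ are bounded by $c|x-\xi|^{-M}$.
Hence $|K_N(x,\xi)|\le c|x-\xi|^{-M}$ by the first expression in \eqref{K-radial}.
For $y\in B^d$, symmetry and homogeneity now give
\[
|K_N(r\xi,y)|=|K_N(ry,\xi)|\le c|\xi-ry|^{-M}.
\]
Finally, $1-r\le|\xi-ry|$, and so $|\xi-y|\le|\xi-ry|+(1-r)\le2|\xi-ry|$.
\end{proof}

\subsection{Representation of functions in Besov spaces}

\begin{prop}\label{prop:rep}
Let $s>0$, $0<p<\infty$, $1/\tau=s/(d-1)+1/p$, and let $N\in\NN$ be such that $M:=N+d-1\ge d+d/\tau$.
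For every $U\in B^{s\tau}_\tau(\HHH)$ there is a finite complex measure $\lambda$ on $B^d\setminus\{0\}$ such that
\begin{equation}\label{rep}
U(x)=\int K_N(x,y)\,d\lambda(y),\quad x\in B^d,
\end{equation}
and the numbers $a_j:=\delta_j^{(d-1)/p-M}|\lambda|(Q_j)$ satisfy
\begin{equation}\label{a-sum}
\sum_ja_j^\tau\le c\|U\|_{B^{s\tau}_\tau(\HHH)}^\tau.
\end{equation}
\end{prop}

\begin{proof}
Put $V:=J^{-s-1}U$ and $\alpha:=N+s+1$. In polar coordinates $y=r\eta$ define
\[
d\mu(y):=\frac{2^\alpha}{\Gamma(\alpha)}\,r\Big(\ln\frac1r\Big)^{\alpha-1}dr\,d\sigma(\eta),
\qquad d\lambda:=V\,d\mu.
\]
The substitution $r=e^{-u}$ gives
\begin{equation}\label{moments}
\frac{2^\alpha}{\Gamma(\alpha)}\int_0^1r^{2k+1}\Big(\ln\frac1r\Big)^{\alpha-1}dr=(k+1)^{-\alpha},\quad k\ge0.
\end{equation}

We have $\mu(Q_j)\le c\delta_j^{\alpha-1+d}=c\delta_j^{M+s+1}$.
Indeed, if $\delta_j\le1/2$, the density of $\mu$ with respect to Lebesgue measure is at most $c\delta_j^{\alpha-1}$ on $Q_j$;
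if $\delta_j>1/2$, it is enough that $\mu$ is finite.
Since $s+(d-1)/p=(d-1)/\tau$, it follows that $a_j\le c\delta_j^{1+(d-1)/\tau}\sup_{Q_j}|V|$.
By Lemma~\ref{lem:local}\,(b) and \eqref{compare},
\[
a_j^\tau\le c\delta_j^{\tau-1}\int_{D_j}|V(y)|^\tau dy\le c\int_{D_j}(1-|y|)^{\tau-1}|V(y)|^\tau dy.
\]
Summing over $j$ and using the bounded overlap and $dy=r^{d-1}dr\,d\sigma\le dr\,d\sigma$, we obtain \eqref{a-sum}.
In particular $\{a_j\}$ is bounded.
As $M-(d-1)/p\ge d$, we get $\int|V|\,d\mu\le\sum_ja_j\delta_j^d<\infty$, so $\lambda$ is finite.

For fixed $x\in B^d$ the series \eqref{def-K} converges uniformly in $y\in B^d$ and may be integrated term by term.
By \eqref{zonal}, $\int_\Sph Z_k(x,r\eta)V(r\eta)\,d\sigma(\eta)=r^{2k}V_k(x)$. Hence \eqref{moments} yields
\[
\int K_N(x,y)\,d\lambda(y)=\sum_{k=0}^\infty(k+1)^{N-\alpha}V_k(x)=J^{s+1}V(x)=U(x).\qedhere
\]
\end{proof}

\section{Nonlinear approximation in harmonic Hardy spaces}\label{s4}

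We can now prove the theorem of Ivanov and Petrushev.

\begin{thm}\label{thm:Jackson}
Suppose that $s>0$, $0<p<\infty$, and $1/\tau=s/(d-1)+1/p$.
Then $B^{s\tau}_\tau(\HHH)\subset\HHH^p$, and there is a constant $c=c(d,s,p)$ such that
\begin{equation}\label{Jackson}
E_n(U)_{\HHH^p}\le cn^{-s/(d-1)}\|U\|_{B^{s\tau}_\tau(\HHH)}
\end{equation}
for all $U\in B^{s\tau}_\tau(\HHH)$ and $n\ge1$.
\end{thm}

The errors coming from different cells will be added with the help of the next lemma, in which
\[
\varphi_j(\xi):=\frac{\delta_j}{|\xi-y_j|}\le1,\quad\xi\in\Sph.
\]

\begin{lem}\label{lem:sum}
Let $0<\tau<p<\infty$, $M\ge d+d/\tau$, and $\eps>0$. If $0\le b_j\le\eps$ for all $j$, then
\begin{equation}\label{sum}
\Big\|\sum_jb_j\delta_j^{-(d-1)/p}\varphi_j^M\Big\|_{L^p(\Sph)}^p\le c\,\eps^{p-\tau}\sum_jb_j^\tau.
\end{equation}
\end{lem}

\begin{proof}
For $\nu\ge0$ let $I_\nu:=\{j:2^{-\nu-1}<\delta_j\le2^{-\nu}\}$.
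The balls $D_j$, $j\in I_\nu$, have bounded overlap and lie in the set where $2^{-\nu-2}\le1-|y|\le2^{-\nu+1}$.
Using \eqref{compare}, polar coordinates, the identity $|\xi-r\eta|=|\eta-r\xi|$, and \eqref{Poisson-int}, we get for $\xi\in\Sph$
\begin{equation}\label{level}
\sum_{j\in I_\nu}\varphi_j(\xi)^d\le c\sum_{j\in I_\nu}\int_{D_j}\frac{dy}{|\xi-y|^d}
\le c\int_{2^{-\nu-2}}^{2^{-\nu+1}}\frac{du}{u}\le c.
\end{equation}

Denote by $F$ the sum on the left of \eqref{sum}, and let $H:=\sum_jb_j^\tau\delta_j^{1-d}\varphi_j^d$.
By \eqref{Poisson-int}, $\int_\Sph H\,d\sigma\le\omega_d\sum_jb_j^\tau$.
It therefore suffices to show that
\begin{equation}\label{pointwise}
F(\xi)^p\le c\,\eps^{p-\tau}H(\xi),\quad\xi\in\Sph.
\end{equation}
We may assume $0<H(\xi)<\infty$. Define $t>0$ by $H(\xi)=\eps^\tau t^{1-d}$.
Each term of $H$ is at most $H$, and $b_j\le\eps$, so
\[
b_j\varphi_j(\xi)^{M-d}\le b_j\varphi_j(\xi)^{d/\tau}\le\eps\min\big\{1,(\delta_j/t)^{(d-1)/\tau}\big\}.
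\]
Multiply by $\delta_j^{-(d-1)/p}\varphi_j(\xi)^d$, sum over $j$, and apply \eqref{level}.
With $s:=(d-1)(1/\tau-1/p)>0$ this gives
\[
F(\xi)\le c\,\eps\,t^{-(d-1)/p}\sum_{\nu\ge0}\min\big\{(2^\nu t)^{(d-1)/p},(2^\nu t)^{-s}\big\}
\le c\,\eps\,t^{-(d-1)/p},
\]
because the last sum splits at $2^\nu t=1$ into two geometric series with terms at most $1$.
This is \eqref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Jackson}]
Take $N:=1+\lceil d/\tau\rceil$ and $M:=N+d-1$, and let $\lambda$ and $a_j$ be given by Proposition~\ref{prop:rep}.
Put $A:=(\sum_ja_j^\tau)^{1/\tau}$. If $A=0$, then $U=0$, so assume $A>0$. Given $n\ge1$, set
\begin{equation}\label{def-eps}
c_1:=\sup_{m\ge1}\frac{(m+N+1)^d}{2^{(m-1)\tau}}<\infty,
\qquad
\eps:=(c_1/n)^{1/\tau}A.
\end{equation}

\smallskip
\noindent
{\em The approximant.}
Let $m_j$ be the least integer $m\ge0$ with $2^{-m}a_j\le\eps$, and put $b_j:=2^{-m_j}a_j$.
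Only finitely many $m_j$ are nonzero. Define
\[
T_j(x,y):=\sum_{|\gamma|<m_j}\frac{(y-y_j)^\gamma}{\gamma!}\,(\partial_y^\gamma K_N)(x,y_j),
\qquad
G(x):=\sum_j\int_{Q_j}T_j(x,y)\,d\lambda(y).
\]

\smallskip
\noindent
{\em The number of poles.}
The $j$th term of $G$ vanishes if $m_j=0$.
If $m_j\ge1$, it belongs to $\MM_{m_j+N}(y_j/|y_j|^2)$ by Lemma~\ref{lem:kernel}\,(a),
and $2^{m_j-1}<a_j/\eps$ by the minimality of $m_j$. Therefore
\[
\sum_{j:\,m_j\ge1}(m_j+N+1)^d\le c_1\sum_{j:\,m_j\ge1}2^{(m_j-1)\tau}\le c_1(A/\eps)^\tau=n.
\]
By Lemma~\ref{lem:differences}, $G$ is a limit in $C^1(\overline{B^d})$, and hence in $\HHH^p$, of functions from $\NNN_n$.
Consequently $E_n(U)_{\HHH^p}\le\|U-G\|_{\HHH^p}$.

\smallskip
\noindent
{\em The error.}
Let $\xi\in\Sph$ and $0\le r<1$.
Apply Lemma~\ref{lem:local}\,(a) to the harmonic function $K_N(r\xi,\cdot)$ on $D_j$.
In view of Lemma~\ref{lem:kernel}\,(b) and \eqref{compare},
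\begin{equation}\label{Taylor-error}
|K_N(r\xi,y)-T_j(r\xi,y)|\le c2^{-m_j}(1-r+|\xi-y_j|)^{-M},\quad y\in Q_j.
\end{equation}
Since $|\lambda|(Q_j)=a_j\delta_j^{M-(d-1)/p}$, the representation \eqref{rep} gives
\[
|(U-G)(r\xi)|\le\sum_j\int_{Q_j}|K_N(r\xi,y)-T_j(r\xi,y)|\,d|\lambda|(y)
\le c\sum_jb_j\delta_j^{-(d-1)/p}\varphi_j(\xi)^M.
\]
The right-hand side does not depend on $r$, and $b_j\le\min\{\eps,a_j\}$.
Thus Lemma~\ref{lem:sum} and \eqref{def-eps} yield
\[
\|U-G\|_{\HHH^p}\le c\,\eps^{1-\tau/p}A^{\tau/p}\le cn^{1/p-1/\tau}A=cn^{-s/(d-1)}A.
\]
As $G$ is bounded, $U\in\HHH^p$. Finally, $A\le c\|U\|_{B^{s\tau}_\tau(\HHH)}$ by \eqref{a-sum}, and \eqref{Jackson} follows.
\end{proof}

\section{Approximation in harmonic Triebel-Lizorkin and Besov spaces}\label{s5}

In \cite[Section 7]{IP} the rate $n^{-s/(d-1)}$ is also obtained in the spaces listed in the next theorem.
These estimates follow from the same construction.

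\begin{thm}\label{thm:Jackson-F}
Let $s,p,\tau$ be as in Theorem~\ref{thm:Jackson}, and let
$X=F^{0q}_p(\HHH)$ with $0<q<\infty$ or $X=B^{0q}_p(\HHH)$ with $p\le q<\infty$.
Then every $U\in B^{s\tau}_\tau(\HHH)$ belongs to $X$ and
\[
E_n(U)_X\le cn^{-s/(d-1)}\|U\|_{B^{s\tau}_\tau(\HHH)},\quad n\ge1.
\]
\end{thm}

\begin{proof}
By Minkowski's inequality $\|\cdot\|_{B^{0q}_p(\HHH)}\le\|\cdot\|_{F^{0q}_p(\HHH)}$ for $q\ge p$,
so we may assume $X=F^{0q}_p(\HHH)$.
Put $\theta:=\min\{1,q\}$, take the least $N$ with $M=N+d-1\ge d/\theta+d/\tau$,
and define $A$, $\eps$, $b_j$, and $G$ as in the proof of Theorem~\ref{thm:Jackson}.
Since $J^{-1}=1+x\cdot\nabla$, the quasi-norm of $X$ is dominated by the norm of $C^1(\overline{B^d})$.
Hence $G\in X$ and $E_n(U)_X\le\|U-G\|_X$.

Applying $1+x\cdot\nabla_x$ to \eqref{rep} and to the definition of $G$ replaces $K_N$ by $K_{N+1}$.
Estimate \eqref{Taylor-error} for this kernel gives
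\[
|J^{-1}(U-G)(r\xi)|\le c\sum_jb_j\delta_j^{M-(d-1)/p}(1-r+|\xi-y_j|)^{-M-1}.
\]
We have $\int_0^\infty u^{q-1}(u+\rho)^{-(M+1)q}du=c\rho^{-Mq}$ for $\rho>0$,
and the $\theta$th power of an $L^q$ quasi-norm is subadditive. Therefore
\[
\Big(\int_0^1(1-r)^{q-1}|J^{-1}(U-G)(r\xi)|^q\,dr\Big)^{\theta/q}
\le c\sum_jb_j^\theta\delta_j^{-(d-1)\theta/p}\varphi_j(\xi)^{M\theta}.
\]
Lemma~\ref{lem:sum}, with $\tau/\theta$, $p/\theta$, $M\theta$, $\eps^\theta$, $b_j^\theta$
in place of $\tau$, $p$, $M$, $\eps$, $b_j$, shows that $\|U-G\|_X^p\le c\,\eps^{p-\tau}A^\tau$.
It remains to use \eqref{def-eps} and \eqref{a-sum}.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{s6}

For $\tau<1$, part (b) of Lemma~\ref{lem:local} is the inequality of Hardy--Littlewood and Fefferman--Stein \cite{FS}.
The argument below is the known one by maximizing a weighted modulus; cf.\ \cite{Pav}.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
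After a translation and a dilation, $D=B^d$ and $|y|<1/4$.

(a) By \eqref{zonal} with $r\to1$,
\[
|h_k(y)|\le c(k+1)^{d-2}4^{-k}\sup_D|h|\le c2^{-k}\sup_D|h|.
\]
Since $h-T=\sum_{k\ge m}h_k$, the claim follows.

(b) For $\tau\ge1$ use the mean value property on $\BB(y,1/2)$ and H\"older's inequality.
Let $\tau<1$ and $h\not\equiv0$.
Choose $x_0\in B^d$ at which $(1-|x|)^d|h(x)|^\tau$ is largest, and put $\rho:=(1-|x_0|)/2$.
On $\BB(x_0,\rho)$ we have $1-|x|\ge\rho$, and hence $|h|^\tau\le2^d|h(x_0)|^\tau$.
The mean value property gives
\[
|h(x_0)|\le c\rho^{-d}\int_{\BB(x_0,\rho)}|h|\,dx\le c\rho^{-d}|h(x_0)|^{1-\tau}\int_D|h|^\tau dx.
\]
Thus $(3/4)^d|h(y)|^\tau\le(2\rho)^d|h(x_0)|^\tau\le c\int_D|h|^\tau dx$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Whitney}]
By the Vitali covering lemma \cite[Theorem 1.2]{Hei}, any family of balls in $\RR^d$ with bounded radii
has a countable disjoint subfamily whose concentric five-fold enlargements cover the union of the family.
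Apply it to the balls $\BB(y,(1-|y|)/40)$, $0<|y|<1$, and let $y_j$ be the selected centers.
Then the balls $\BB(y_j,\delta_j/8)$ cover $B^d\setminus\{0\}$.
Let $Q_j$ be the set of points of $B^d\setminus\{0\}$ that lie in the $j$th of these balls and in no earlier one,
and discard the indices for which $Q_j$ is empty.

If $y\in D_j$ and $\delta:=1-|y|$, then $2\delta/3\le\delta_j\le2\delta$.
So the disjoint balls $\BB(y_j,\delta_j/40)$ for which $y\in D_j$ have radii at least $\delta/60$ and lie in $\BB(y,2\delta)$.
By comparison of volumes, there are at most $120^d$ of them.
\end{proof}

\end{document}
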